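\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exponential mixing for the stochastic total variation flow}
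\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total variation flow with additive Wiener noise synchronizes and converges to its invariant measure at an exponential rate. In one space dimension this holds for every nonzero noise with values in $H^1$, and synchronization takes place in $BV$. In every dimension $d\ge2$ it holds on smooth convex domains with positive mean curvature, for sufficiently smooth noise that acts in at least one positive direction. The last condition is open and dense, and a single Brownian motion acting on the lowest eigenfunction satisfies it. We also show that the invariant measure is concentrated on $H^s$ for every $s<1$. Earlier results for this multi-valued equation give unique ergodicity without a rate.
\end{abstract}
\maketitle

\section{Introduction}

We study the speed of convergence to equilibrium for the \emph{stochastic total variation flow}
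\begin{equation}\label{eq:main}
dX_t\in\div[\Sgn(\nabla X_t)]\,dt+B\,dW_t,\qquad X_0=u_0,
\end{equation}
on a bounded domain $\Ocal\subset\R^d$. Here $\Sgn(\xi)=\xi/|\xi|$ for $\xi\neq0$, and $\Sgn(0)$ is the closed unit ball. The process $W$ is a cylindrical Wiener process in a separable Hilbert space $U$, and $B$ is a Hilbert--Schmidt operator which may have rank one. Equation \eqref{eq:main} is the endpoint $p=1$ of the singular stochastic $p$-Laplace equations. Its drift is the negative subgradient of the total variation, the functional used for image restoration in \cite{ROF}. For $d=1$, the derivative of $X$ solves the sign fast diffusion equation of self-organized criticality, cf.\ \cite{BF}.

\subsection*{Long-time behavior}

Barbu, Da Prato and R\"ockner \cite{BDPR} asked whether \eqref{eq:main} has a unique invariant measure. Gess and T\"olle proved this for $d\le2$ in \cite{GT14}, and for all $d$ under Neumann conditions in \cite{GT16}. Their proofs use the lower bound technique of \cite{KPS}, which yields no rate.

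Rates are known for strictly monotone drifts. With degenerate noise, polynomial rates were obtained for the curve shortening flow in \cite{ESvRS} and for the singular $p$-Laplace equation in \cite{LT}. Seib, Stannat and T\"olle \cite{SST} extended both results to $\Phi$-Laplace equations with drift $\div[\psi(|\nabla u|)\nabla u/|\nabla u|]$. Barrera and T\"olle \cite{BT} recently proved convergence faster than any power for $1\vee\frac{2d}{d+2}<p<2$. They survey the known rates and ask whether the mixing times are logarithmic for $1<p<2$. For exponential rates with $p>2$ and non-degenerate noise, see \cite{Wang}.

The arguments for singular drifts in these papers start from a lower bound on $\psi'$. For \eqref{eq:main} we have $\psi'=0$ on $(0,\infty)$, and two solutions whose gradients point in the same direction dissipate nothing. To our knowledge, no rate has been proved for \eqref{eq:main} on a bounded domain, even for $d=1$. We show that the rate is exponential.

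Put $H=L^2(\Ocal)$ and $V=H^1_0(\Ocal)$ for Dirichlet conditions. For Neumann or periodic conditions, $H$ and $V$ are the mean zero subspaces of $L^2$ and $H^1$. We set $\|v\|_V=\|\nabla v\|_2$ and $\rho=\dist(\cdot,\partial\Ocal)$, and write $L_2(U,S)$ for the Hilbert--Schmidt operators from $U$ to $S$.

\begin{assumption}\label{ass}
One of the following holds.
\begin{enumerate}
\item[(A)] $d=1$, $\Ocal$ is an interval with Dirichlet, Neumann or periodic conditions, and $0\neq B\in L_2(U,V)$.
\item[(B)] $d\ge2$, $\Ocal$ is convex, $\partial\Ocal$ is smooth with positive mean curvature, and the boundary condition is Dirichlet. Moreover, $B\in L_2(U,H^m(\Ocal)\cap V)$ for some $m>2+\frac d2$, and the range of $B$ contains a function $g\ge\rho$.
\end{enumerate}
We write $|u|_*=\|u\|_2$ in case (A) and $|u|_*=\|u\|_\infty$ in case (B).
\end{assumption}

Let $X^{u_0}$ be the solution of \eqref{eq:main}, let $\{P_t\}$ be its transition semigroup, and let $\Wcal_r$ be the Wasserstein distance of order $r$ over $H$.

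\begin{thm}\label{thm:main}
Under Assumption \ref{ass} there are $C,\lambda>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For all $u_0,v_0\in H$ and $t\ge0$,
\[
\E\|X^{u_0}_t-X^{v_0}_t\|_2\le C\exp\big(C|u_0|_*+C|v_0|_*-\lambda t\big).
\]
In case (A) and for $t\ge1$, the same bound holds for the $BV$ norm of the difference.
\item[(ii)] There is a unique invariant probability measure $\mu$. For each $r\ge1$ there is $C_r$ with
\[
\Wcal_r(P_t^*\delta_{u_0},\mu)^r\le C_r\exp\big(C_r|u_0|_*-\lambda t\big),\qquad u_0\in H,\ t\ge0.
\]
\item[(iii)] For some $\alpha>0$ and every $s<1$,
\[
\int_H\big(e^{\alpha|u|_*}+\|u\|_{H^s}^2\big)\,\mu(du)<\infty.
\]
In case (B), $\rho^{-3/2}u\in L^\infty(\Ocal)$ for $\mu$-a.e.\ $u$.
\end{enumerate}
\end{thm}

Thus mixing times are logarithmic in the accuracy. For $d=1$, apart from $B\ne0$, we only use the standard hypothesis of \cite{GT14,SST} on the noise. For $d\ge2$ the positivity condition is generic, see Proposition \ref{prop:generic}. It is nevertheless a restriction. We do not know whether (i) holds in dimension $d\ge2$ for a single sign-changing mode, for domains with flat faces, or for Neumann conditions. The rate $\lambda$ is not explicit.

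Let us describe the proof. For $d=1$, the derivative of the linearized flow is the density of a diffusing particle. It is a classical idea to deduce synchronization from the mixing of such a kernel, see \cite{Sinai,DR} for viscous conservation laws. Here the diffusivity is formally $2\delta_0(\partial_xX)$, so no Harnack inequality is available. We show that if the particle could be trapped at a point $y$, then neither the value of the solution nor the flux at $y$ would react to the noise. A unique continuation argument excludes this (Lemma \ref{lem:key}).

For $d\ge2$ we follow Butkovsky and Scheutzow \cite{BS} and couple two solutions so that they become ordered. The difficulty is at the boundary, where the noise vanishes and the equation gives no smoothing. We use the curvature of $\partial\Ocal$ to show that solutions vanish there faster than the noise does (Lemma \ref{lem:barriers}). Mean curvature plays a related role for least gradient functions in \cite{SWZ}. In both cases the final iteration uses weights as in \cite{HM}.

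\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls the notion of solution and provides a Lyapunov function. Section \ref{sec:stab} proves Theorem \ref{thm:main} (i), first for $d=1$ and then for $d\ge2$. In Section \ref{sec:mom} we construct $\mu$ and prove (iii). Section \ref{sec:decay} contains the proof of (ii) and examples.

\section{Preliminary results}\label{sec:prelim}

\subsection{Existence and uniqueness of solutions}

Write $N=BW$. In case (A) put $M_t=\sup_{s\le t}\|N_s\|_V$. In case (B), $N$ is a Wiener process in $C^2(\overline\Ocal)$ which vanishes on $\partial\Ocal$, and we put $M_t=\sup_{s\le t}\|N_s\|_{C^2}$. In the respective norms, the paths of $N$ are a.s.\ $\frac13$-H\"older continuous. Moreover, $M_t$ has the law of $\sqrt t\,M_1$, it has Gaussian tails, and $\P(M_t\le\eps)>0$ for all $\eps>0$. If $g$ is in the range of $B$ and $h$ is Lipschitz with $h(0)=0$, then $N$ and $N+hg$ have equivalent laws on bounded time intervals, by the Cameron--Martin theorem.

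\begin{defn}\label{def:sol}
Let $\omega\in C([0,T];V)$ with $\omega(0)=0$. A function $u\in C([0,T];H)\cap L^2(0,T;V)$ is a \emph{solution driven by $\omega$} if there is a measurable field $z$ with $|z|\le1$ and $z\cdot\nabla u=|\nabla u|$ a.e., such that
\[
\langle u(t),\varphi\rangle=\langle u_0+\omega(t),\varphi\rangle-\int_0^t\!\!\int_\Ocal z\cdot\nabla\varphi\,dx\,ds,\qquad\varphi\in V,\ t\le T.
\]
\end{defn}

Since $\Sgn$ is monotone, the $H$-distance of two solutions driven by the same path is non-increasing. In particular, $u$ is determined by $u_0$ and $\omega$.

For Dirichlet conditions on a smooth convex domain, $B\in L_2(U,V)$ and $u_0\in V$, an adapted solution driven by $N$ exists almost surely \cite[Theorem 4.4 and Section 7]{GT14}. Lemma \ref{lem:conv} below gives existence in case (A). For $u_0\in H$, the process $X^{u_0}$ is defined by continuity in the initial datum. These processes form a Feller family, and
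\begin{equation}\label{eq:contr}
t\mapsto\|X_t^{u_0}-X_t^{v_0}\|_2\quad\text{is non-increasing.}
\end{equation}
We also have
\begin{equation}\label{eq:Vgrowth}
\E\|X^0_t\|_V^2\le t\|B\|_{L_2(U,V)}^2.
\end{equation}
In case (A) this follows from \eqref{eq:Vn} below. In case (B), let $J_n=(1-\Delta/n)^{-1}$. On convex domains $\|\nabla J_nv\|_1\le\|\nabla v\|_1$ for $v\in V$ \cite[Section 8]{BR}. So the drift contributes a non-positive term in It\^o's formula for $n\langle X,X-J_nX\rangle$, and $n\to\infty$ gives \eqref{eq:Vgrowth}.

In case (B), let $u$ be driven by $\omega$ and $v$ by $\omega+\int_0^\cdot f\,ds$, with $f$ bounded. Let $k\ge0$ be a Lipschitz function of time. Testing with $(u-v-k)_+$ gives
\begin{equation}\label{eq:kato}
\frac12\frac d{dt}\|(u-v-k)_+\|_2^2\le-\int_\Ocal(f+k')(u-v-k)_+\,dx.
\end{equation}
Hence the flow preserves order and does not increase $L^\infty$-distances.

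\subsection{A Lyapunov function}

\begin{lem}\label{lem:lyap}
Suppose that a Markov process with semigroup $\{P_t\}$ satisfies, for some $\kappa,C_0>0$,
\begin{equation}\label{eq:linear}
|X_t^{u_0}|_*\le(|u_0|_*-\kappa t)_++C_0(M_t+1),\qquad t\ge0.
\end{equation}
Then there are $\alpha,t_0,K>0$, depending only on $\kappa$, $C_0$ and $B$, such that $\Vcal(u)=e^{\alpha|u|_*}$ satisfies
\begin{equation}\label{eq:lyap}
P_{kt_0}\Vcal\le\tfrac12\Vcal+K,\qquad k=1,2,\dots
\end{equation}
\end{lem}

\begin{proof}
Let $K_0=\E e^{C_0(M_1+1)}$. Choose $t_0\ge1$ with $K_0e^{-\kappa\sqrt{t_0}}\le\frac12$, and put $\alpha=t_0^{-1/2}$. By Brownian scaling, $P_{t_0}\Vcal\le K_0(e^{-\kappa\sqrt{t_0}}\Vcal+1)\le\frac12\Vcal+K_0$. Iteration gives the claim with $K=2K_0$.
\end{proof}

\subsection{Discussion of the assumptions}

Let $e_1>0$ be the first Dirichlet eigenfunction of $\Ocal$. By Hopf's lemma $e_1\ge c\rho$. So the positivity condition in (B) holds whenever $e_1$ is in the range of $B$, whatever the other modes are.

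\begin{prop}\label{prop:generic}
Let $\Ocal$ and $m$ be as in (B), and let $\dim U=\infty$. The operators satisfying (B) form an open and dense subset of $L_2(U,H^m(\Ocal)\cap V)$.
\end{prop}

\begin{proof}
Openness follows from $|v|\le C\|v\|_{H^m}\rho$ for $v\in H^m\cap V$. For density, let $\{b_k\}$ be an orthonormal basis of $U$. Then $\|Bb_k\|_{H^m}\to0$. Replace the single value $Bb_k$ by $e_1/k$ and let $k\to\infty$.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{One space dimension}

Assume (A). Rescaling space and time changes the length of the interval. Odd reflection turns Dirichlet solutions into periodic ones, and even reflection does so for Neumann solutions. In both cases the reflected noise still satisfies (A). We therefore work on $\T=\R/\mathbb Z$, where $\|v\|_\infty\le\frac12\|\partial_xv\|_1\le\frac12\|v\|_V$ for $v\in V$.

Let $\Pi_n$ be the projection onto the Fourier modes of order at most $n$, and let
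\[
\phi_n(r)=\frac r{\sqrt{r^2+n^{-2}}},\qquad\text{so that}\quad|\phi_n|\le1,\quad0<\phi_n'\le n,\quad r\phi_n(r)\ge|r|-\tfrac1n.
\]
For smooth $u_0\in H$ and $\omega\in C^{1/3}([0,T];V)$ with $\omega(0)=0$, consider
\begin{equation}\label{eq:reg}
u(t)=u_0+\int_0^t\partial_x\phi_n(\partial_xu)\,ds+\Pi_n\omega(t).
\end{equation}
We use the notation
\[
Z=u-\Pi_n\omega,\qquad z=\phi_n(\partial_xu),\qquad a=\phi_n'(\partial_xu).
\]
Then $\partial_tZ=a\,(\partial_x^2Z+\partial_x^2\Pi_n\omega)$. As $\phi_n'$ and $\phi_n''$ are bounded, the maximum principle bounds $\partial_xZ$ a priori. Standard parabolic theory \cite[Chapters IV and V]{LSU} then gives a unique global classical solution. It is smooth in $x$ and depends differentiably on $u_0$ and $\omega$. The coefficient $a$ is positive, smooth in $x$ and H\"older continuous in $t$. For $\omega=N$ we denote the solution by $X^n$ or $X^{n,u_0}$.

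Testing the equation for $Z=X^n-\Pi_nN$ with $Z$ gives
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|Z\|_2^2\le-\|\partial_xX^n_t\|_1+M_t+\frac1n .
\end{equation}
The right-hand side is at most $-2\|Z\|_2+2M_t+1$. So $\|Z\|_2$ decreases with speed at least one while it exceeds $2M_t+1$. Therefore $X^n$, and any limit of these processes, satisfies \eqref{eq:linear} with $\kappa=1$ and $C_0=3$. In particular \eqref{eq:lyap} holds uniformly in $n$.

In It\^o's formula for $\|X^n\|_V^2$ the drift contributes $-2\int a|\partial_x^2X^n|^2\,dx\le0$. With the Burkholder--Davis--Gundy inequality we obtain
\begin{equation}\label{eq:Vn}
\E\|X^n_t\|_V^2\le\|u_0\|_V^2+t\|B\|^2_{L_2(U,V)},\qquad\E\sup_{t\le T}\|X^n_t\|_V^2\le C_T(1+\|u_0\|_V^2).
\end{equation}

\begin{lem}\label{lem:conv}
Let $n_j\to\infty$, $u_{0,j}\to u_0$ in $H$ and $\omega_j\to\omega$ in $C([0,T];V)$. The corresponding solutions $u_j$ of \eqref{eq:reg} converge in $C([0,T];H)$ to a limit $u$ which depends only on $u_0$ and $\omega$.

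If $u\in L^2(0,T;V)$, then along a subsequence $z_j\to z$ weakly-$*$, the pair $(u,z)$ satisfies Definition \ref{def:sol}, and $u_j(t)\to u(t)$ uniformly on $\T$ for a.e.\ $t$.
\end{lem}

\begin{proof}
We have $(\phi_n(r)-\phi_l(r'))(r-r')\ge-\frac1n-\frac1l$. Hence
\[
\frac12\frac d{dt}\|Z_j-Z_k\|_2^2\le\frac1{n_j}+\frac1{n_k}+2\|\Pi_{n_j}\omega_j-\Pi_{n_k}\omega_k\|_V,
\]
which proves the first claim.

Let $z$ be a weak-$*$ limit of $z_j$, so that $\partial_t(u-\omega)=\partial_xz$. We have the identity
\[
\iint z_j\,\partial_xu_j=\tfrac12\|u_{0,j}\|_2^2-\tfrac12\|Z_j(T)\|_2^2+\iint z_j\,\partial_x\Pi_{n_j}\omega_j .
\]
The same identity holds for $(u,z)$, because $u\in L^2(0,T;V)$. Thus $\iint z_j\partial_xu_j\to\iint z\,\partial_xu$, and
\[
\limsup_j\iint|\partial_xu_j|\le\iint z\,\partial_xu\le\iint|\partial_xu| .
\]
Also $\liminf_j\|\partial_xu_j(t)\|_1\ge\|\partial_xu(t)\|_1$ for a.e.\ $t$. It follows that $z\,\partial_xu=|\partial_xu|$ and that $\|\partial_xu_j(\cdot)\|_1\to\|\partial_xu(\cdot)\|_1$ in $L^1(0,T)$.

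Along a subsequence and for a.e.\ $t$, the measures $|\partial_xu_j(t)|\,dx$ therefore converge weakly to $|\partial_xu(t)|\,dx$. This limit has no atoms. So the functions $u_j(t)$ are equicontinuous and converge uniformly.
\end{proof}

By \eqref{eq:Vn} and Fatou's lemma, the second part applies almost surely to $\omega=N$ if $u_0\in V$. Hence $X^{n,\Pi_nu_0}\to X^{u_0}$ in $C([0,T];H)$ a.s.\ for every $u_0\in H$.

Given a solution of \eqref{eq:reg}, we regard $a$ as a periodic function on $\R$ and introduce the particle
\begin{equation}\label{eq:particle}
dY_t=\sqrt{2a(t,Y_t)}\,d\beta_t,\qquad Y_0=y.
\end{equation}
Here $\beta$ is a Brownian motion independent of $W$, and $\E^\beta$ denotes expectation over $\beta$ only. Let $\tau$ be the exit time of $Y$ from $I=(y-1,y+1)$, and put
\[
\gamma=\E^\beta|Y_{2\wedge\tau}-y|\in[0,1].
\]
The next lemma shows that $\gamma$ controls solutions of linear equations at the point $y$. Its proof uses the forward equation for the potential of a martingale, which is familiar from \cite{Dupire}.

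\begin{lem}\label{lem:gamma}
Let $v\in C([0,2]\times\overline I)$ be a classical solution, piecewise in time, of
\[
|\partial_tv-a\,\partial_x^2v|\le A\,(a+|x-y|)\quad\text{in }(0,2]\times I.
\]
Suppose that $|v(0,\cdot)|\le\delta$ and $|v(\cdot,y\pm1)|\le A$. Then $|v(t,y)|\le\delta+4A\gamma$ for $t\le2$.
\end{lem}

\begin{proof}
Put $\Gamma(t,x)=\E^\beta|Y_{t\wedge\tau}-x|$ for $x\in\overline I$. Since $Y_{\cdot\wedge\tau}$ is a martingale, we have
\[
\Gamma(t,x)\ge|x-y|,\qquad\Gamma(t,y\pm1)=1,\qquad\Gamma(t,y)\le\gamma .
\]
Let $p(t,\cdot)$ be the density of $Y_t$ killed at $\tau$. In $I$ we have $\partial_x^2\Gamma=2p$, and Tanaka's formula gives $\partial_t\Gamma=2ap$. Thus $\partial_t\Gamma=a\,\partial_x^2\Gamma$. The function
\[
\bar v=\delta+A\big[(2+t)\Gamma-\tfrac12(x-y)^2\big]
\]
therefore satisfies $\partial_t\bar v-a\,\partial_x^2\bar v=A(\Gamma+a)\ge A(|x-y|+a)$. It dominates $|v|$ on the parabolic boundary. By the maximum principle $|v|\le\bar v$. Now take $x=y$.
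\end{proof}

The following lower bound, which is uniform in $n$, is the main step.

\begin{lem}\label{lem:key}
There are $\delta,c_0\in(0,1]$ and $n_0$ with the following property. For all $n\ge n_0$, all smooth $u_0\in H$ with $\|u_0\|_\infty\le\delta$ and all $y\in\R$, the particle associated with $X^{n,u_0}$ satisfies $\E\gamma\ge c_0$.
\end{lem}

\begin{proof}
Suppose not. Then there are $n_j\to\infty$, $\|u_{0,j}\|_\infty\to0$ and $y_j\to y$ with $\E\gamma_j(N)\to0$. Here $\gamma_j(\omega)$ and $Z_j(t,x;\omega)$ refer to \eqref{eq:reg} with data $n_j$, $u_{0,j}$, $\omega$, and the particle starts at $y_j$.

Since $B\ne0$, we can choose $g$ in the range of $B$ and scale it so that $\|g\|_2^2>\|\partial_xg\|_1$. Put $h(t)=t\wedge1$.

\emph{Step 1: $Z_j(t,y_j;N)\to0$ in probability for each $t\le2$.}
Fix $l$ and let $n_j\ge l$. Split $\Pi_{n_j}N=N'+N''$ with $N'=\Pi_lN$. On $I=(y_j-1,y_j+1)$, let $q$ solve the linear equation
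\[
\partial_tq=a\,(\partial_x^2q+\partial_x^2N''),\qquad q=0\text{ on the parabolic boundary}.
\]
By periodicity, the adapted process $Q=q+N''-N''(y_j)$ takes values in $H^2(I)\cap H^1_0(I)$. It satisfies $dQ=a\,\partial_x^2Q\,dt+d(N''-N''(y_j))$. In It\^o's formula for $\|\partial_xQ\|^2_{L^2(I)}$ the drift contributes $-2\int_Ia|\partial_x^2Q|^2\,dx\le0$. Hence, for $t\le2$,
\[
\E|q(t,y_j)|^2=\E|Q(t,y_j)|^2\le\E\|\partial_xQ(t)\|_{L^2(I)}^2\le4\|(1-\Pi_l)B\|^2_{L_2(U,V)} .
\]
The function $v=Z_j-q$ solves $\partial_tv-a\,\partial_x^2v=a\,\partial_x^2N'$. Lemma \ref{lem:gamma} gives
\[
|Z_j(t,y_j)|\le|q(t,y_j)|+\|u_{0,j}\|_\infty+4A_j\gamma_j,\qquad A_j=\sup_{s\le2}\big(\|\partial_x^2N'_s\|_\infty+\|Z_j(s)\|_\infty\big).
\]
By the maximum principle, $X^{n_j,u_{0,j}}$ and $X^{n_j,0}$ differ by at most $\|u_{0,j}\|_\infty$. So $(A_j)$ is tight by \eqref{eq:Vn}. Let $j\to\infty$ and then $l\to\infty$.

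\emph{Step 2: the flux at $y_j$.}
For $\theta\in[-1,1]$, solve \eqref{eq:reg} with the path $\omega+\theta hg$ and put $\zeta_j^\theta(t)=\int_0^tz\,ds$. Then
\[
u=u_{0,j}+\partial_x\zeta_j^\theta+\Pi_{n_j}(\omega+\theta hg).
\]
Let $G$ be the primitive of $\Pi_{n_j}g$ that vanishes at $y_j$. It is periodic, and $|G(x)|\le\|g\|_V\dist(x,y_j+\mathbb Z)$. Differentiating $\partial_t\zeta_j^\theta=\phi_{n_j}(\partial_xu)$ in $\theta$, we find that $v=\partial_\theta\zeta_j^\theta+hG$ solves
\[
\partial_tv-a\,\partial_x^2v=h'G,\qquad v(0)=0 .
\]
The maximum principle on $\T$ gives $|v|\le\|g\|_V$. We apply Lemma \ref{lem:gamma} and integrate in $\theta$ to get
\begin{equation}\label{eq:flux}
\sup_{t\le2}|\zeta_j^{1}(t,y_j)-\zeta_j^{-1}(t,y_j)|\le4\|g\|_V\int_{-1}^1\gamma_j(\omega+\theta hg)\,d\theta .
\end{equation}

\emph{Step 3: passage to a deterministic flow.}
Define
\[
\mathcal E_j(\omega)=\int_0^2|Z_j(t,y_j;\omega+hg)|\wedge1\,dt+\int_{-1}^1\gamma_j(\omega+\theta hg)\,d\theta .
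\]
Convergence in probability is preserved under Cameron--Martin shifts. Step 1, the hypothesis $\E\gamma_j(N)\to0$ and dominated convergence therefore give $\E\,\mathcal E_j(N)\to0$. Recall that $\P(M_2\le\eps)>0$ for all $\eps>0$. After passing to a subsequence, we can thus choose H\"older paths $\omega_j\to0$ in $C([0,2];V)$ with $\mathcal E_j(\omega_j)\to0$.

Let $u$ be the limit from Lemma \ref{lem:conv} for the initial datum $0$ and the path $hg$. Consider \eqref{eq:reg} with exactly these data. The energy estimate for $\partial_xu$ bounds $\|u\|_V$ by $\|g\|_V$. The time derivative solves $\partial_tw=\partial_x(a\,\partial_xw)$, starts from $\Pi_ng$, and jumps by $-\Pi_ng$ at $t=1$. So the limit satisfies
\[
\|u(t)\|_V\le\|g\|_V,\qquad\|\partial_tu(t)\|_2\le2\|g\|_2 .
\]

Apply Lemma \ref{lem:conv} to the data $u_{0,j}$ and the paths $\omega_j\pm hg$. The limits are $\pm u$. Call the limiting fields $z^\pm$. They satisfy
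\begin{equation}\label{eq:zpm}
z^\pm\partial_xu=\pm|\partial_xu|,\qquad\partial_xz^\pm=\pm(\partial_tu-h'g),\qquad\|\partial_xz^\pm(t)\|_2\le L:=3\|g\|_2 .
\end{equation}
The a.e.\ uniform convergence in Lemma \ref{lem:conv} and $\mathcal E_j(\omega_j)\to0$ give
\begin{equation}\label{eq:cauchy1}
u(t,y)=h(t)g(y)\quad\text{for a.e. }t.
\end{equation}
For each $t$, the functions $\zeta_j^{\pm1}(t)$ are bounded in $H^1(\T)$. So they converge uniformly to $\int_0^tz^\pm\,ds$. By \eqref{eq:flux} we get $z^+(t,y)=z^-(t,y)$ for a.e.\ $t$.

Testing the equation for $u$ with $g$ yields $\langle u(1),g\rangle\ge\|g\|_2^2-\|\partial_xg\|_1>0$. Hence $u(t)\ne0$ on an interval $J=(1,t_1)$. By \eqref{eq:zpm}, the sum $z^++z^-$ does not depend on $x$, and $(z^++z^-)\partial_xu=0$. Thus $z^-=-z^+$ for a.e.\ $t\in J$. We conclude that
\begin{equation}\label{eq:cauchy2}
z^+(t,y)=0\quad\text{for a.e. }t\in J .
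\end{equation}

\emph{Step 4: unique continuation.}
Put $r=(2L)^{-2}$. By \eqref{eq:zpm} and \eqref{eq:cauchy2}, $|z^+|\le\frac12$ on $J\times[y,y+r]$. So $\partial_xu=0$ there. By \eqref{eq:cauchy1}, $u$ equals the constant $g(y)$ on this rectangle. Since $h'=0$ on $J$, we get $\partial_xz^+=\partial_tu=0$ there, and hence $z^+=0$ there.

Thus $u(t,y+r)=g(y)$ and $z^+(t,y+r)=0$ for a.e.\ $t\in J$, and we can repeat the argument from $y+r$. After finitely many steps we find that $u(t)$ is constant on $\T$ for $t\in J$. As $u(t)$ has mean zero, it vanishes. This contradicts the choice of $J$.
\end{proof}

\begin{prop}\label{prop:oned}
Theorem \ref{thm:main} (i) holds in case (A).
\end{prop}

\begin{proof}
All constants are independent of $n\ge n_0\vee(3/\delta)$. For a smooth initial datum $u_0$, let $Y^1$ and $Y^2$ solve \eqref{eq:particle} with the same coefficient $a$ and with independent Brownian motions. Suppose that $D=Y^2-Y^1$ starts in $(0,1)$, and let $\tau_*$ be its exit time from $(0,1)$. At time $\tau_*$ the two particles meet on $\T$.

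\emph{Step 1: one time step.}
Let $\Vcal$, $K$, $t_0$ be as in \eqref{eq:lyap}. Choose $R$ such that $\Vcal(u_0)\le4K$ implies $\|u_0\|_2\le R$. Put $T_0=3R^2/(2\delta)$, and let $T\ge T_0+2$ be a multiple of $t_0$.

Suppose that $\Vcal(u_0)\le4K$. On the event $\{M_{T_0}\le\delta/3\}$, integration of \eqref{eq:energy} gives
\[
\min_{t\le T_0}\|X^n_t\|_\infty\le\frac1{T_0}\int_0^{T_0}\|\partial_xX_t^n\|_1\,dt\le\delta .
\]
Let $p_0>0$ be the probability of this event. We restart $(X^n,Y^1)$ at the first time when $\|X^n_t\|_\infty\le\delta$. By Lemma \ref{lem:key}, $Y^1$ then moves by at least $c_0/2$ within two time units, with probability at least $c_0/2$. Consequently
\[
\frac{p_0c_0}2\le\P\Big(\sup_{t\le T}|Y^1_t-Y^1_0|\ge\frac{c_0}4\Big)\le\P(\tau_*\le T)+\frac{16}{c_0^2}\,\E\langle Y^1\rangle_{T\wedge\tau_*},
\]
where the second step uses Doob's inequality. Since $\langle D\rangle=\langle Y^1\rangle+\langle Y^2\rangle$, there is $c_1>0$ with
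\begin{equation}\label{eq:onestep}
\P(\tau_*\le T)+\E\langle D\rangle_{T\wedge\tau_*}\ge c_1\qquad\text{whenever }\Vcal(u_0)\le4K .
\end{equation}

\emph{Step 2: iteration.}
Put $\eps=c_1/K$ and
\[
\Theta_t=\big(1+D_t(1-D_t)+\eps\Vcal(X_t^n)\big)\mathbf 1_{\{\tau_*>t\}} .
\]
As $D$ is a martingale, \eqref{eq:lyap} gives, for every $u_0$,
\[
\E\Theta_T\le1+D_0(1-D_0)-\P(\tau_*\le T)-\E\langle D\rangle_{T\wedge\tau_*}+\eps\big(\tfrac12\Vcal(u_0)+K\big).
\]
The right-hand side is at most $\Theta_0-\frac\eps4\Vcal(u_0)$. For $\Vcal(u_0)\le4K$ this follows from \eqref{eq:onestep}, and otherwise from $K<\frac14\Vcal(u_0)$. Since $\Theta_0\le(2+\eps)\Vcal(u_0)$, we obtain $\E\Theta_T\le\vartheta\Theta_0$ with a constant $\vartheta<1$. The Markov property of $(X^n,Y^1,Y^2)$ now yields
\begin{equation}\label{eq:meet}
\P(\tau_*>t)\le C\Vcal(u_0)e^{-\lambda t},
\end{equation}
uniformly in the starting points of the particles.

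\emph{Step 3: the linearized flow.}
Let $w$ be the derivative of $\partial_xX^{n,u_0}$ with respect to $u_0$ in a smooth direction. It solves $\partial_tw=\partial_x^2(aw)$, which is the Fokker--Planck equation of \eqref{eq:particle} on $\T$. Denote its transition kernel by $p_t$.

If we let the particles move together after they meet, we see that
\[
\|p_t(y_1,\cdot)-p_t(y_2,\cdot)\|_1\le2\,\P(\tau_*>t\mid W).
\]
The positive and negative parts of $w(0)$ both have mass $\frac12\|w(0)\|_1$. So \eqref{eq:meet} implies $\E\|w(t)\|_1\le C\Vcal(u_0)e^{-\lambda t}\|w(0)\|_1$. We integrate along the segment between smooth data $u_0$ and $v_0$. With $R'=\|u_0\|_2\vee\|v_0\|_2$, this gives
\begin{equation}\label{eq:BV}
\E\|\partial_x(X_t^{n,u_0}-X_t^{n,v_0})\|_1\le Ce^{\alpha R'-\lambda t}\|\partial_x(u_0-v_0)\|_1 .
\end{equation}

\emph{Step 4: general data.}
For $t\ge1$, apply \eqref{eq:BV} from time $s\in[0,1]$ onwards and average over $s$. By \eqref{eq:linear} and \eqref{eq:energy},
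\[
\E\|\partial_x(X_t^{n,u_0}-X_t^{n,v_0})\|_1\le Ce^{-\lambda t}\,\E\big[e^{\alpha(R'+3M_1+3)}(R'^2+2M_1+2)\big]\le Ce^{2\alpha R'-\lambda t}.
\]
For $u_0,v_0\in H$, use the data $\Pi_nu_0$ and $\Pi_nv_0$ and let $n\to\infty$. Lower semicontinuity of the total variation gives the $BV$ bound. It implies the $L^2$ bound for $t\ge1$. For $t\le1$ we use \eqref{eq:contr}.
\end{proof}

\subsection{Higher dimensions}

Assume (B). There are $\rho_0,\kappa_0>0$ such that $\rho$ is smooth and $\Delta\rho\le-\kappa_0$ on $\{\rho\le\rho_0\}$. For a $C^2$ function with non-vanishing gradient, put
\[
\Hcal(v)=\div\frac{\nabla v}{|\nabla v|}=\frac{\tr[(I-e\otimes e)D^2v]}{|\nabla v|},\qquad e=\frac{\nabla v}{|\nabla v|}.
\]
We use the following comparison principle. Let $u$ be a solution driven by $\omega$, and let $\Ocal'\subset\Ocal$ be a smooth open set. Let $\bar u\in C([0,T];C^2(\overline{\Ocal'}))$ have non-vanishing gradient, let $\bar u-\omega$ be Lipschitz in time, and suppose that
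\begin{equation}\label{eq:super}
\partial_t(\bar u-\omega)\ge\Hcal(\bar u)\quad\text{in }(0,T)\times\Ocal'.
\end{equation}
If $u\le\bar u$ on the parabolic boundary, then $u\le\bar u$ in $[0,T]\times\Ocal'$. Indeed, testing with $(u-\bar u)_+$ gives
\[
\frac12\frac d{dt}\int_{\Ocal'}(u-\bar u)_+^2\,dx\le-\int_{\Ocal'\cap\{u>\bar u\}}\Big(z-\frac{\nabla\bar u}{|\nabla\bar u|}\Big)\cdot\nabla(u-\bar u)\,dx\le0 .
\]

Let $\Lambda_T\ge1$ be the smallest number such that $\|N_t-N_s\|_{C^2}\le\Lambda_T|t-s|^{1/3}$ for $s,t\le T$. It is a.s.\ finite.

\begin{lem}\label{lem:barriers}
The process $X$ satisfies \eqref{eq:linear} for some $\kappa,C_0>0$. Moreover, for all $R,T>0$ and $\Lambda\ge1$ there is $C_1$ with the following property. If $\|u_0\|_\infty\le R$, then a.s.\ on $\{\Lambda_T\le\Lambda\}$,
\begin{equation}\label{eq:threehalves}
|X_t^{u_0}|\le C_1\rho^{3/2}\quad\text{in }\Ocal,\qquad4R/\kappa_0\le t\le T .
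\end{equation}
\end{lem}

\begin{proof}
By approximation we may assume that $u_0\in C_c^\infty(\Ocal)$. By symmetry it suffices to prove upper bounds for $u=X^{u_0}$. Write $\omega=N$.

Choose $x_0$ and $L$ with $1\le|x-x_0|\le L$ on $\Ocal$, and put $\kappa=1/(2L)$. We have $\Hcal(-|x-x_0|)=-(d-1)/|x-x_0|\le-2\kappa$. Consider
\[
\bar u=(\|u_0\|_\infty-\kappa t)_++A(M_T+1)(L+1-|x-x_0|)+\omega .
\]
The operator $\Hcal$ is homogeneous of degree zero. So $\Hcal(\bar u)\le-\kappa$ on $[0,T]\times\Ocal$ if $A=A(\Ocal)$ is large. Then \eqref{eq:super} holds, and comparison at $t=T$ gives \eqref{eq:linear}.

For \eqref{eq:threehalves}, fix $0<\ell\le\rho_0/2$. Extend $\omega$ by zero to negative times, and put
\[
\sigma=\Big(\frac{8\ell\Lambda}{\kappa_0}\Big)^{3/2},\qquad\tilde\omega(t)=\frac1\sigma\int_{t-\sigma}^t\omega(s)\,ds,\qquad r=\omega-\tilde\omega,\qquad b=A\Lambda\sigma^{1/3},
\]
where $A\ge2$ will again depend only on $\Ocal$. Both $r$ and $\partial_t\tilde\omega$ vanish on $\partial\Ocal$. On $\{\rho<2\ell\}$ we therefore have
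\[
\|r\|_{C^2}\le\frac bA,\qquad|r|\le\frac bA\rho,\qquad|\partial_t\tilde\omega|\le2\ell\Lambda\sigma^{-2/3}=\frac{\kappa_0}4 .
\]
The vector $\nabla\rho$ is constant along normal segments, and $\nabla r$ is parallel to it on $\partial\Ocal$. So the component of $\nabla r$ orthogonal to $\nabla\rho$ has length at most $2\ell b/A$.

On $\{\rho<2\ell\}$ define
\[
\bar u=(R-\kappa_0t/4)_++f(\rho)+r,\qquad f(s)=-2b\ell\log\Big(1-\frac s{2\ell}\Big).
\]
Then $f'\ge b$ and $f''=(f')^2/(2b\ell)$. Also $\partial_t(\bar u-\omega)\ge-\kappa_0/2$. Since $|\nabla r|\le f'/A$, we have
\[
|\nabla\bar u|=f'\,(1+O(1/A))\ge f'/2,\qquad e=\nabla\rho+O(1/A).
\]
We insert $D^2\bar u=f'D^2\rho+D^2r+f''\,\nabla\rho\otimes\nabla\rho$ into $\Hcal$. As $D^2\rho\,\nabla\rho=0$, the first term contributes $\Delta\rho+O(1/A)$. The second contributes $O(1/A)$. The third contributes
\[
\frac{f''\,(1-(e\cdot\nabla\rho)^2)}{|\nabla\bar u|}\le\frac{(f')^2}{2b\ell}\cdot\frac{(2\ell b/A)^2}{(f'/2)^3}\le\frac{16\ell}{A^2}.
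\]
The implied constants depend only on $\Ocal$. For large $A$ we get $\Hcal(\bar u)\le-\kappa_0/2$, so \eqref{eq:super} holds.

We have $\bar u\ge R$ at $t=0$ and $\bar u\ge0$ on $\partial\Ocal$. Further, $\bar u\to\infty$ as $\rho\uparrow2\ell$, while $u$ is bounded by the first part. So comparison applies on $\{\rho<\ell'\}$ for $\ell'$ close to $2\ell$. For $t\ge4R/\kappa_0$ it gives
\[
u\le f(\ell)+b\ell/A\le3b\ell=C(\Lambda)\,\ell^{3/2}\qquad\text{on }\{\rho\le\ell\}.
\]
Taking $\ell=2^{-k}\rho_0$, $k\ge1$, proves \eqref{eq:threehalves} near the boundary. On $\{\rho>\rho_0/2\}$ it follows from \eqref{eq:linear}, since $M_T\le\Lambda T^{1/3}$.
\end{proof}

Because the exponent in \eqref{eq:threehalves} exceeds one, a force of size $\rho$ can order two solutions in finite time.

\begin{lem}\label{lem:swap}
Let $R>0$ and $T\ge1+4R/\kappa_0$. There is $p>0$ with the following property. If $\|u_0\|_\infty,\|v_0\|_\infty\le R$, then there is a coupling $(\xi,\xi')$ of $P_T^*\delta_{u_0}$ and $P_T^*\delta_{v_0}$ with $\P(\xi\le\xi')\ge p$.
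\end{lem}

\begin{proof}
Choose $\Lambda$ such that $\Omega_0=\{\Lambda_T\le\Lambda\}$ has positive probability. Let $C_1$ be as in \eqref{eq:threehalves}, and put
\[
k_0=2C_1\|\rho\|_\infty^{3/2},\qquad k(t)=k_0(T-t)^3,\qquad h(t)=3k_0^{1/3}(2C_1)^{2/3}(t-T+1)_+ .
\]
Let $X'$ be the solution which starts from $v_0$ and is driven by $N+hg$. By \eqref{eq:kato}, $X'\ge X^{v_0}$. On $\Omega_0$ and for $t\in[T-1,T]$ we thus have
\[
X_t^{u_0}-X_t'\le2C_1\rho^{3/2}\le k_0 .
\]
At points where $X_t^{u_0}-X'_t>k(t)$, it follows that $g\ge\rho\ge(k/2C_1)^{2/3}$, and therefore
\[
h'g\ge3k_0^{1/3}k^{2/3}=-k'.
\]
By \eqref{eq:kato}, $\|(X^{u_0}_t-X'_t-k(t))_+\|_2$ is non-increasing on $[T-1,T]$. It vanishes at $T-1$, and $k(T)=0$. Hence $X_T^{u_0}\le X_T'$ a.s.\ on $\Omega_0$. This argument applies to data in $C_c^\infty(\Ocal)$, and the conclusion extends to bounded data by approximation.

Let $\nu$ be the law of $N$ on $[0,T]$, and let $\mathsf S\omega=\omega+hg$. The law of $N-hg$ has a positive density $\varrho$ with respect to $\nu$. The measure $\nu_0=\mathbf 1_{\Omega_0}(1\wedge\varrho)\,\nu$ has mass $p>0$, and both $\nu_0$ and $\mathsf S_\#\nu_0$ are dominated by $\nu$. So we can complete $(\mathrm{id},\mathsf S)_\#\nu_0$ to a coupling $(\omega,\omega')$ of $\nu$ with itself. Let $\xi$ and $\xi'$ be the solutions at time $T$ with data $(u_0,\omega)$ and $(v_0,\omega')$.
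\end{proof}

\begin{prop}\label{prop:multid}
Theorem \ref{thm:main} (i) holds in case (B).
\end{prop}

\begin{proof}
We may assume that $u_0$ and $v_0$ are bounded. Let $\Vcal$, $K$, $t_0$ be as in \eqref{eq:lyap}, and write $\Sigma(u,v)=\Vcal(u)+\Vcal(v)$. Choose $R$ such that $\Sigma(u,v)\le8K$ implies $\|u\|_\infty,\|v\|_\infty\le R$. Let $T\ge1+4R/\kappa_0$ be a multiple of $t_0$. Take $p$ from Lemma \ref{lem:swap} and put $\eps=p/K$.

For an increasing Borel function $F$ on $L^\infty(\Ocal)\subset H$, define
\[
[F]=\sup_{u,v}\frac{F(u)-F(v)}{2+\eps\Sigma(u,v)}.
\]
Suppose that $[F]<\infty$. The function $P_TF$ is increasing. For any coupling $(\xi,\xi')$ of $P_T^*\delta_u$ and $P_T^*\delta_v$, we have $F(\xi)\le F(\xi')$ on $\{\xi\le\xi'\}$. By \eqref{eq:lyap} this gives
\[
P_TF(u)-P_TF(v)\le[F]\Big(2-2\,\P(\xi\le\xi')+\frac\eps2\Sigma(u,v)+2\eps K\Big).
\]
If $\Sigma\le8K$, we use the coupling of Lemma \ref{lem:swap}. Otherwise we use any coupling and $2K<\Sigma/4$. In both cases the bracket is at most $2+\frac34\eps\Sigma$. Since $\Sigma\ge2$, we obtain
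\[
[P_TF]\le\vartheta[F],\qquad\vartheta=1-\frac\eps{4(1+\eps)} .
\]

Take $F(u)=\int_\Ocal u\,dx$. Both $X^{u_0}$ and $X^{v_0}$ lie between $X^{u_0\wedge v_0}$ and $X^{u_0\vee v_0}$. Therefore
\[
\E\|X_{kT}^{u_0}-X_{kT}^{v_0}\|_1\le P_{kT}F(u_0\vee v_0)-P_{kT}F(u_0\wedge v_0)\le C\vartheta^k\,\Sigma(u_0,v_0).
\]
The difference $\eta=X_{kT}^{u_0}-X_{kT}^{v_0}$ satisfies $\|\eta\|_2^2\le\|u_0-v_0\|_\infty\|\eta\|_1$. This proves the claim at the times $kT$, and \eqref{eq:contr} extends it to all times.
\end{proof}

\section{Moment estimates}\label{sec:mom}

Extend $W$ to negative times. Let $\xi_t$ be the value at time $0$ of the solution which starts from $0$ at time $-t$. Its law is $P_t^*\delta_0$.

\begin{thm}\label{thm:pullback}
Under Assumption \ref{ass} there is an $H$-valued random variable $\xi$ with
\begin{equation}\label{eq:pullback}
\E\|\xi_t-\xi\|_2^r\le C_re^{-\lambda t},\qquad t\ge0,\ r\ge1 .
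\end{equation}
Its law $\mu$ is the unique invariant probability measure, and it satisfies Theorem \ref{thm:main} (iii).
\end{thm}

\begin{proof}
By \eqref{eq:contr} and Theorem \ref{thm:main} (i),
\begin{equation}\label{eq:rth}
\E\|X_t^{u_0}-X_t^0\|_2^r\le\|u_0\|_2^{r-1}\,\E\|X_t^{u_0}-X_t^0\|_2\le C_re^{C_r|u_0|_*-\lambda t}.
\end{equation}
Let $t\le t'\le t+1$. At time $-t$, the solution started at $-t'$ has a value $\eta$ which is independent of the later increments of $W$. By \eqref{eq:linear}, $|\eta|_*$ has Gaussian tails, uniformly in $t$ and $t'$. Conditioning on $\eta$ in \eqref{eq:rth} gives
\[
\E\|\xi_{t'}-\xi_t\|_2^r\le C_re^{-\lambda t}.
\]
Summing these bounds in $L^r(\Omega;H)$ proves \eqref{eq:pullback}.

By the Feller property, $\mu$ is invariant. By \eqref{eq:rth}, $P_t^*\delta_{u_0}\to\mu$ weakly if $|u_0|_*<\infty$. Such data are dense in $H$, so \eqref{eq:contr} extends this convergence to all $u_0\in H$. Hence $\mu$ is unique.

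By \eqref{eq:lyap}, $\E\Vcal(\xi_{kt_0})\le K+\frac12$ for all $k\ge1$. Since $\Vcal$ is lower semicontinuous on $H$, we get $\int\Vcal\,d\mu<\infty$.

Let $0<s<1$. Interpolating between \eqref{eq:pullback} and \eqref{eq:Vgrowth}, we find
\[
\E\|\xi_{k+1}-\xi_k\|_{H^s}^2\le C\big(\E\|\xi_{k+1}-\xi_k\|_2^2\big)^{1-s}\big(\E\|\xi_{k+1}-\xi_k\|_V^2\big)^s\le Ce^{-\lambda(1-s)k}(k+1)^s .
\]
So $\xi=\sum_{k\ge0}(\xi_{k+1}-\xi_k)$ converges in $L^2(\Omega;H^s)$.

In case (B), let $S=\{u:\rho^{-3/2}u\in L^\infty\}$. If $\|u_0\|_\infty\le R$, then $X^{u_0}_{4R/\kappa_0}\in S$ a.s., by Lemma \ref{lem:barriers}. Invariance gives $\mu(S)\ge\mu(\|u\|_\infty\le R)$. The right-hand side tends to $1$ as $R\to\infty$.
\end{proof}

The usual energy estimate only places $\mu$ on $BV$, cf.\ \cite{GT16}. For $d=1$, Theorem \ref{thm:pullback} shows that the stationary solution is H\"older continuous in space of every order less than $\frac12$. In particular, it has no jumps.

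\section{Decay estimate and examples}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Propositions \ref{prop:oned} and \ref{prop:multid}. Part (iii) and the uniqueness of $\mu$ are contained in Theorem \ref{thm:pullback}. For the bound in (ii), combine \eqref{eq:pullback} and \eqref{eq:rth} with
\[
\Wcal_r(P_t^*\delta_{u_0},\mu)\le\big(\E\|X_t^{u_0}-X_t^0\|_2^r\big)^{1/r}+\big(\E\|\xi_t-\xi\|_2^r\big)^{1/r}.\qedhere
\]
\end{proof}

\subsection{Mixing times}
By (ii), $\Wcal_r(P_t^*\delta_{u_0},\mu)\le\eps<1$ as soon as
\[
t\ge C_r\big(1+|u_0|_*+\log(1/\eps)\big).
\]
The linear dependence on the initial datum cannot be improved. Indeed, $|\E\langle X_t^{u_0}-u_0,\varphi\rangle|\le t\|\nabla\varphi\|_1$ for smooth $\varphi\in V$. So the solution started from $R\varphi$ needs a time of order $R$ to approach equilibrium.

For unbounded data in case (B), we truncate $u_0$ at height $ct$ with $c>0$ small. Then (ii) and \eqref{eq:contr} give
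\[
\Wcal_r(P_t^*\delta_{u_0},\mu)\le C_re^{-ct}+\|(|u_0|-ct)_+\|_2 .
\]

\subsection{A single Brownian motion}
Let $\Ocal$ be a ball or an ellipsoid in $\R^d$, $d\ge2$, and let $\beta$ be a real Brownian motion. Then Theorem \ref{thm:main} applies to
\[
dX_t\in\div[\Sgn(\nabla X_t)]\,dt+\sigma e_1\,d\beta_t
\]
for every $\sigma\ne0$. For $d=1$, the function $e_1$ can be replaced by any nonzero element of $V$. This element may change sign, and it may be supported in an arbitrarily small interval.

\subsection{Sign fast diffusion}
Let $\Ocal$ be an interval and let $0\ne\tilde B\in L_2(U,L^2(\Ocal))$. The derivative $\partial_x$ maps the mean zero functions in $L^2(\Ocal)$ isometrically onto $H^{-1}(\Ocal)$. It turns the Neumann problem for \eqref{eq:main}, with $\partial_xB=\tilde B$, into the Dirichlet problem for
\[
dw_t\in\partial_x^2\Sgn(w_t)\,dt+\tilde B\,dW_t .
\]
Unique ergodicity for this equation goes back to \cite{GT14}. By Theorem \ref{thm:main}, it mixes exponentially fast in $H^{-1}$ for every such $\tilde B$. Moreover, two solutions driven by the same noise converge to each other exponentially fast in mean, in the total variation norm of measures on $\Ocal$.

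\end{document}
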